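\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A nested-interval proof of Li's theorem on a nonlinear recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Dong Li's theorem on the quadratic recurrence that arises in the Li--Sinai complex blow-up for the Navier--Stokes equations. It covers the same kernels and gives the same exponent. The ingredients are one telescoping identity and the intermediate value theorem. In a supplement we replace Li's numerical verification for the Navier--Stokes kernel by a proof.
\end{abstract}

\maketitle

\section{Introduction}

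For $f:[0,1]\to\mathbb R$ and $x\in\mathbb R$, define
\begin{equation}\label{rec}
\Lambda_1(x)=x,\qquad
\Lambda_p(x)=\frac1p\sum_{q=1}^{p-1}f(q/p)\,\Lambda_q(x)\Lambda_{p-q}(x)\quad(p\ge2).
\end{equation}
Then $\Lambda_p(tx)=t^p\Lambda_p(x)$. Throughout we make Li's Assumption 1.1 in \cite{Li}: the function
\[
F(\gamma)=f(\gamma)+f(1-\gamma)=\sum_{n=0}^Nc_n\gamma^n
\]
is a polynomial with $\int_0^1F=2$, and the equation
\begin{equation}\label{roots}
\sum_{n=1}^N\frac{nc_n}{(n+2)(n+z)}=1
\end{equation}
has $N\ge1$ distinct roots $z_1,\dots,z_N$ in the strip $-1<\Re z<0$. Put
\[
\sigma=\max_k\Re z_k\in(-1,0),\qquad \alpha_f=1-\sigma .
\]

Li also assumes a ``technical condition'', namely that his induction hypothesis holds on a long initial segment \cite[Section 5 and Remark 5.2]{Li}. Let the real numbers $a_p$ satisfy $\Lambda_p(a_p)=1$ for $p\le p_0$, and define $\xi_p$, $G$ and $h_p$ by
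\[
\frac{a_p}{a_{p-1}}=1+\frac{\xi_p}{p^3},\qquad
G(\gamma)=\sum_{n=1}^N\frac{nc_n}{n+2}\gamma^{n-1},\qquad
h_p=\xi_p-\frac1p\sum_{q=2}^{p-1}G(q/p)\xi_q .
\]
The condition is that, for some $B>0$ and some small $\varepsilon>0$,
\begin{equation}\label{L}\tag{L}
|h_p|\le Bp^{\sigma-\varepsilon}\qquad(2\le p\le p_0),
\end{equation}
with $p_0$ sufficiently large in terms of $f$, $B$ and $\varepsilon$. Li gives no formula for the threshold. Ours will be effectively computable from $f$ and $B$.

\begin{theorem}[Li]\label{main}
Under these assumptions there are $x^*\ne0$ and $C$ such that
\[
|\Lambda_p(x^*)-1|\le Cp^{-\alpha_f}\qquad(p\ge1).
\]
Consequently, for every $x$ there is a unique $R$, namely $R=x/x^*$, such that $\Lambda_p(x)=R^p(1+C_pp^{-\alpha_f})$ with $C_p$ bounded and independent of $x$.
\end{theorem}

\subsection*{Previous work}
The recurrence comes from Li and Sinai \cite{LS}, where $f(\gamma)=6\gamma^2-10\gamma+4$. The only proof of Theorem~\ref{main} that I know is Li's. He subtracts consecutive equations to obtain a recurrence for $\xi_p$. He then needs six error estimates, a stability theorem for matrix products, a nonlinear estimate and an appendix of seven lemmas.

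Sinai and Vinogradov \cite{SV}, correcting \cite{S}, treat the variant with $1/(p-1)$ in place of $1/p$, for $C^2$ kernels under a positivity and a spectral assumption. They also assume a numerical initial condition and derive a recurrence for the increments of $a_p$. They do not obtain the rate above. Li later studied \eqref{rec} for a ``strongly contractive'' class of kernels \cite{Li2}.

\subsection*{What is new}
We work directly with $\Lambda_p(x)-1$ at a fixed $x$, and we never take differences of the nonlinear equation. This gives the following finite criterion.

\begin{theorem}\label{crit}
There is an effectively computable constant $C_0=C_0(f)$ with the following property. Suppose that $x_0\in\mathbb R$, $K\ge1$ and an integer $p_0\ge2$ satisfy
\begin{equation}\label{T}\tag{T}
\Lambda_{p_0}(x_0)=1,\qquad
|\Lambda_q(x_0)-1|\le K/q\quad(1\le q\le p_0),\qquad
9C_0K^2p_0^{\sigma}\le1 .
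\end{equation}
Then there is $x^*\neq0$ with $|\Lambda_p(x^*)-1|\le 9C_0K^2p^{-\alpha_f}$ for all $p\ge1$.

Conversely, if $\Lambda_p(x)=1+O(1/p)$ for some $x$, then \eqref{T} holds for some $x_0,K,p_0$.
\end{theorem}

Sections~\ref{s:lin} and~\ref{s:crit} prove Theorem~\ref{crit}. Section~\ref{s:Li} checks that \eqref{L} implies \eqref{T}, using only $|h_p|\le B$. These three sections are the whole proof of Theorem~\ref{main}, and they use no result of \cite{Li}. By the converse, \eqref{T} is necessary for Li's conclusion. So no kernel is lost, whatever value is given to the threshold in \eqref{L}.

For the Navier--Stokes kernel, Li checks his condition numerically, with $p_0\approx100$. I do not claim that the threshold here is that small. Instead, the supplementary Section~\ref{s:NS} proves \eqref{T} for this kernel without numerics.

Reducing a polynomial kernel to finitely many moments is an idea from \cite[Section 4]{Li}, and Lemma~\ref{lin} is a telescoped form of it. Removing one unstable direction by nested intervals is the classical shooting method, familiar from renormalization group arguments such as \cite{BS}.

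\section{A telescoping identity}\label{s:lin}

In this section, sums over $q$ start at $q=0$.

\begin{lemma}\label{lin}
Let $H(\gamma)=\sum_{n=0}^d\eta_n\gamma^n$. Let $Z\subset\mathbb C\setminus\{0,-1,\dots,-d\}$ consist of $d+1$ distinct roots of $\sum_n\eta_n/(n+z)=1$. Given a sequence $u_0,u_1,\dots$, put
\[
E_p=\Bigl|pu_p-\sum_{q<p}H(q/p)u_q\Bigr|+\frac1p\sum_{q<p}|u_q|\qquad(p\ge1).
\]
Then there are numbers $Y_z(p)$ with $Y_z(1)=O(|u_0|)$ such that, for all $p\ge1$,
\[
pu_p=\sum_{z\in Z}p^zY_z(p)+O(E_p),\qquad
Y_z(p+1)-Y_z(p)=O\bigl(E_p\,p^{-1-\Re z}\bigr).
\]
The implied constants are effective and depend only on $H$.
\end{lemma}

\begin{proof}
Let $H_z(\gamma)=\sum_n\eta_n\gamma^n/(n+z)$. Then $H_z(1)=1$ and $zH_z+\gamma H_z'=H$. The Cauchy matrix $(1/(n+z))_{n,z}$ is invertible, so there are numbers $r_z$ with $\sum_zr_z/(n+z)=1$ for $0\le n\le d$. Hence $\sum_zr_zH_z=H$. Define
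\[
Y_z(p)=r_z\sum_{q<p}\phi_q(p)u_q,\qquad\text{where }\ \phi_q(t)=t^{-z}H_z(q/t).
\]
Then $Y_z(1)=O(|u_0|)$, and $\sum_zp^zY_z(p)=\sum_{q<p}H(q/p)u_q$. This gives the first formula.

For the second, note that $\phi_p(p)=p^{-z}$ and $\phi_q'(t)=-t^{-z-1}H(q/t)$. Also $\phi_q''(t)=O(p^{-2-\Re z})$ for $q\le p\le t\le p+1$. By Taylor's formula,
\begin{align*}
Y_z(p+1)-Y_z(p)
&=r_z\Bigl(\phi_p(p)u_p+\sum_{q\le p}\bigl(\phi_q(p+1)-\phi_q(p)\bigr)u_q\Bigr)\\
&=r_zp^{-z-1}\Bigl(pu_p-\sum_{q\le p}H(q/p)u_q+O\Bigl(\frac1p\sum_{q\le p}|u_q|\Bigr)\Bigr).
\end{align*}
The definition of $E_p$ gives $|u_p|=O(E_p)$, so the last bracket is $O(E_p)$.
\end{proof}

The lemma applies to $H=F$ with $Z=\{2,z_1,\dots,z_N\}$. Indeed, $F(\gamma)=F(1-\gamma)$ gives $\sum_nc_n/(n+2)=\int_0^1\gamma F(\gamma)\,d\gamma=1$, so $2$ is a root. For $z=z_k$, multiply the identity
\[
\frac z{n+z}=\frac2{n+2}+\frac{(z-2)\,n}{(n+2)(n+z)}
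\]
by $c_n$ and sum over $n$. By \eqref{roots} we get $z\sum_nc_n/(n+z)=2+(z-2)=z$, and $z\neq0$.

\section{Proof of Theorem~\ref{crit}}\label{s:crit}

In this section and the next, implied constants are effective and depend only on $f$. We first show that a rough bound on $\Lambda_p-1$ improves to the sharp one, apart from a single unstable term.

\begin{lemma}\label{improve}
There is $C_0=C_0(f)$ with the following property. Let $x\in\mathbb R$, $\delta_p=\Lambda_p(x)-1$, $L\ge1$ and $P\ge1$. If $|\delta_q|\le L/q$ for $1\le q\le P$, then for some real $b$,
\[
|p\delta_p-bp^2|\le C_0L^2p^\sigma\qquad(1\le p\le P+1).
\]
\end{lemma}

\begin{proof}
By symmetry we may replace $f$ by $F/2$ in \eqref{rec}. For $p\ge2$ this gives
\[
p\delta_p=\sum_{q=1}^{p-1}F(q/p)\delta_q
+\Bigl(\frac12\sum_{q=1}^{p-1}F(q/p)-p\Bigr)
+\frac12\sum_{q=1}^{p-1}F(q/p)\delta_q\delta_{p-q}.
\]
By the trapezoidal rule, the middle term is $-\frac12F(0)+O(1/p)$. We absorb $-\frac12F(0)$ into the first sum by setting $\delta_0=-\frac12$. For $p\le P+1$, the last term is $O\bigl(L^2\sum_{q=1}^{p-1}\frac1{q(p-q)}\bigr)=O(L^2p^{-1}\log p)$.

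Fix $\theta$ with $-1<\theta<\min_k\Re z_k$, and apply Lemma~\ref{lin} with $H=F$ and $u_p=\delta_p$. By the above, and trivially for $p=1$,
\[
E_p=O\bigl(L^2p^{-1}\log(2p)\bigr)=O(L^2p^\theta)\qquad(1\le p\le P+1).
\]
The increments of $Y_z$ in this range are therefore $O(L^2p^{\theta-1-\Re z})$, which is summable. Summing from $1$ for $z=z_k$, and from $P+1$ for $z=2$, we get
\[
Y_{z_k}(p)=O(L^2),\qquad Y_2(p)=Y_2(P+1)+O(L^2p^{\theta-2}).
\]
Hence $p\delta_p=Y_2(P+1)\,p^2+O(L^2p^\sigma)$. Take real parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Assume \eqref{T}. For $t>0$ and $P\ge p_0$, put
\[
D_p(t)=p\bigl(\Lambda_p(tx_0)-1\bigr)=p\bigl(t^p\Lambda_p(x_0)-1\bigr),\qquad
I_P=\{t>0:\ |D_p(t)|\le1\text{ for }p_0\le p\le P\}.
\]
If $t\in I_P$ and $q\le p_0$, then $|t^q-1|\le|t^{p_0}-1|\le1/p_0$, and so
\begin{equation}\label{rescale}
|\Lambda_q(tx_0)-1|\le t^q|\Lambda_q(x_0)-1|+|t^q-1|\le 3K/q .
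\end{equation}
Thus Lemma~\ref{improve} applies with $L=3K$. For each $t\in I_P$ there is a real $b$ with
\begin{equation}\label{key}
|D_p(t)-bp^2|\le9C_0K^2p^\sigma\qquad(1\le p\le P+1).
\end{equation}
By \eqref{T}, the right side is at most $1$ when $p\ge p_0$.

We show by induction that every $I_P$ is nonempty. Clearly $1\in I_{p_0}$. Suppose $I_P\ne\emptyset$. Then $\Lambda_p(x_0)>0$ for $p_0\le p\le P$, so these $D_p$ are increasing and $I_P$ is a compact interval $[t_-,t_+]$.

At $t_+$ we have $D_p(t_+)=1$ for some $p\in[p_0,P]$. Then \eqref{key} at this $p$ forces $b\ge0$, and \eqref{key} at $P+1$ gives $D_{P+1}(t_+)\ge-1$. In the same way, $D_{P+1}(t_-)\le1$. By the intermediate value theorem, $|D_{P+1}|\le1$ somewhere on $I_P$. Hence $I_{P+1}\ne\emptyset$.

The nested compact intervals $I_P$ have a common point $t^*>0$. Let $b_P$ be the number in \eqref{key} for $t^*\in I_P$. Taking $p=P$ gives $|b_P|\le2/P^2$. Now fix $p$ and let $P\to\infty$ in \eqref{key}. We get $|D_p(t^*)|\le9C_0K^2p^\sigma$, which is the claim for $x^*=t^*x_0$.

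For the converse, suppose that $|\Lambda_q(x)-1|\le C/q$ for all $q$, with $C\ge1$. For $p_0\ge2C$ choose $t>0$ with $t^{p_0}\Lambda_{p_0}(x)=1$. Then $|t^{p_0}-1|\le2C/p_0\le1$. As in \eqref{rescale}, $|\Lambda_q(tx)-1|\le4C/q$ for $q\le p_0$. So \eqref{T} holds with $x_0=tx$ and $K=4C$ once $p_0$ is large.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:Li}

It remains to translate Li's hypothesis into ours. Assume only that $|h_p|\le B$ for $2\le p\le p_0$, and let $X=\max_{2\le p\le p_0}|\xi_p|$.

By \eqref{roots}, Lemma~\ref{lin} applies to $H=G$ with $Z=\{1+z_1,\dots,1+z_N\}$. The real parts of these roots lie in $(0,1+\sigma]\subset(0,1)$. Take $u_p=\xi_p$ for $2\le p\le p_0$, and $u_p=0$ otherwise. Then $E_p\le Bp+X$ for $p\le p_0$. Summing increments gives $Y_z(p)=O(Bp^{1-\Re z}+X)$, and therefore
\[
|\xi_p|\le C_1(B+Xp^\sigma)\qquad(2\le p\le p_0)
\]
with $C_1=C_1(f)$. If $C_1p^\sigma\le\frac12$, this is at most $C_1B+X/2$. The remaining $p$ are bounded in terms of $f$, and for them the definition of $h_p$ gives $|\xi_p|\le(1+\|G\|_\infty)^pB=O(B)$. Hence $X\le C_2B$ with $C_2=C_2(f)$.

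Put $x_0=a_{p_0}$ and $K=e^{C_2B}$. For $q\le p_0$ we have $\Lambda_q(x_0)=(a_{p_0}/a_q)^q$, so
\[
|\Lambda_q(x_0)-1|=\Bigl|\prod_{q<r\le p_0}\Bigl(1+\frac{\xi_r}{r^3}\Bigr)^q-1\Bigr|
\le e^{X/q}-1\le\frac{e^X-1}q\le\frac Kq .
\]
Thus \eqref{T} holds as soon as $p_0\ge(9C_0e^{2C_2B})^{1/|\sigma|}$, and Theorem~\ref{crit} gives the first assertion.

The second follows from $\Lambda_p(x)=(x/x^*)^p\Lambda_p(x^*)$. The number $R$ is unique because it equals $\lim_p\Lambda_{p+1}(x)/\Lambda_p(x)$ when $x\ne0$, and it must be $0$ when $x=0$. \qed

\section{Supplement: the Navier--Stokes kernel without numerics}\label{s:NS}

This section is not used in the proof of Theorem~\ref{main}. It verifies the hypothesis in the case needed in \cite{LS}. The general method, singularity analysis of a nonlinear differential equation, is standard; see \cite{CHM,FS}.

\begin{proposition}
For $f(\gamma)=6\gamma^2-10\gamma+4$, condition \eqref{T} holds. Hence $\Lambda_p(x^*)=1+O(p^{-3/2})$ for some $x^*$.
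\end{proposition}

We use three textbook facts.
\begin{itemize}
\item[(a)] A power series with nonnegative coefficients and radius of convergence $1$ is singular at $1$ (Pringsheim's theorem, \cite[Theorem IV.6]{FS}).
\item[(b)] Let $y(r)\to0$ solve a smooth autonomous system with a hyperbolic equilibrium at $0$. If $\beta>0$ and all stable eigenvalues have real part less than $-\beta$, then $y(r)=O(e^{-\beta r})$ (the stable manifold theorem, \cite[Chapter 13]{CL}).
\item[(c)] Let $g$ be analytic in $\{|\zeta|<1+\rho,\ \zeta\ne1,\ |\arg(\zeta-1)|>\pi/4\}$ for some $\rho>0$, and bounded there near $1$. Then its $p$-th Taylor coefficient at $0$ is $O(1/p)$ (the Flajolet--Odlyzko transfer theorem, \cite[Theorem VI.3]{FS}).
\end{itemize}

\begin{proof}
Here $F=4-12\gamma(1-\gamma)$ and $z_{1,2}=(-1\pm i\sqrt{15})/2$. By Theorem~\ref{crit} it suffices to find $x$ with $\Lambda_p(x)=1+O(1/p)$.

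Since $1\le F\le4$, induction gives $4^{1-p}\le\Lambda_p(1)\le2^{p-1}$. So we can choose $x>0$ such that $U(\zeta)=\sum_{p\ge1}\Lambda_p(x)\zeta^p$ has radius of convergence $1$. Put $u(t)=U(e^t)$ for $\Re t<0$. For $p\ge2$ the recurrence reads $p^3\Lambda_p=\sum_{q+r=p}(2q^2-2qr+2r^2)\Lambda_q\Lambda_r$. Therefore
\begin{equation}\label{ode}
u'''=4uu''-2(u')^2+xe^t,\qquad\text{and so}\qquad u''''=4uu'''+xe^t .
\end{equation}

\emph{Step 1: the real axis.} For $t<0$, comparing coefficients and using $1\le F\le4$ gives
\begin{equation}\label{apriori}
\tfrac12u^2\le u'-xe^t\le2u^2,\qquad uu'\le u''-xe^t\le4uu'.
\end{equation}
If $u$ were bounded, then $u,u',u''$ would have finite limits as $t\uparrow0$. Equation \eqref{ode} would then continue $u$ analytically through $0$, contradicting (a). So $u$ increases to $\infty$.

Use $\tau=\log u\ge0$ as the variable, write a dot for $d/d\tau$, and put $w=u'/u^2$. Then $\dot w=u''/(uu')-2w$. By \eqref{apriori}, $w\ge\frac12$, and $w$ and $\dot w$ are bounded. The first equation in \eqref{ode} becomes
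\[
w\ddot w+\dot w^2+(7w-4)\dot w+6w(w-1)=\frac{xe^t}{u^4w}=O(e^{-4\tau}).
\]
So $\ddot w$ is bounded as well. The bounded function
\[
V=\bigl(w\dot w+\tfrac12(w-1)(7w-1)\bigr)^2+3w^4-4w^3
\]
satisfies $\dot V=-6w(7w-1)(w-1)^2+O(e^{-4\tau})$. Hence $\int_0^\infty(w-1)^2\,d\tau<\infty$. As $\dot w$ and $\ddot w$ are bounded, it follows that $w\to1$ and $\dot w\to0$.

Put $v_j=s^{j+1}u^{(j)}(-s)$. The identities $(1/u)'=-w$, $u'=u^2w$ and $u''=u^3w(2w+\dot w)$ now show that $(v_0,v_1,v_2)\to(1,1,2)$ as $s\downarrow0$.

\emph{Step 2: near $\zeta=1$.} In the variable $r=-\log s$,
\[
\frac{d}{dr}(v_0,v_1,v_2,s)=\bigl(v_1-v_0,\ \ v_2-2v_1,\ \ 4v_0v_2-2v_1^2-3v_2+xs^4e^{-s},\ \ -s\bigr).
\]
Thus $y=(v_0-1,v_1-1,v_2-2,s)$ tends to $0$ and solves $dy/dr=Ay+O(|y|^2)$, where $A$ has the eigenvalues $1$, $-1$ and $(-3\pm i\sqrt{15})/2$. By (b), $y=O(e^{-3r/4})$, so $dy/dr=Ay+O(e^{-3r/2})$. Integrating each eigencomponent, the unstable one from $+\infty$, gives $y=O(e^{-r})$.

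The vector field is entire and vanishes at $y=0$. For small initial data, its flow therefore exists for all complex times of modulus at most $4$, and by Gronwall's inequality it increases $|y|$ by at most a constant factor. So $y$ extends analytically to a half-strip $\Re r>r_0$, $|\Im r|<\pi$, where $y=O(|s|)$. This means that $u(-s)=1/s+O(1)$ for small $s$ with $|\arg s|<\pi$. Equivalently, $U(\zeta)-1/(1-\zeta)$ is analytic and bounded in a neighbourhood of $1$ slit along $[1,\infty)$.

\emph{Step 3: the rest of the unit circle.} Fix a real $\varphi\notin2\pi\mathbb Z$. Put $M_k=u^{(k)}(-1)$ and $m_k=|u^{(k)}(-1+i\varphi)|$. Since all $\Lambda_p(x)$ are positive, $m_k<M_k$ and $M_k\ge\Lambda_2(x)e^{-2}2^k$. By \eqref{ode} and Leibniz's rule,
\[
M_{k+4}=4\sum_{j=0}^k\binom kjM_jM_{k+3-j}+\frac xe,
\]
and the $m_k$ satisfy the same relation with $\le$ in place of $=$.

Let $\eta=(M_0-m_0)/2$. Choose $k_0$ so that $4\eta(3/4)^{k+4}M_{k+3}\ge x/e$ for all $k\ge k_0$. Then choose $\lambda\in[3/4,1)$ so that $m_0\le\lambda M_0-\eta$ and $m_k\le\lambda^{k+1}M_k$ for all $k<k_0+4$. By induction, for $k\ge k_0$,
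\[
m_{k+4}\le\lambda^{k+5}M_{k+4}-4\eta\lambda^{k+4}M_{k+3}+\frac xe\le\lambda^{k+5}M_{k+4}.
\]
The Taylor series of $u$ at $-1$ has radius at least $1$. So the one at $-1+i\varphi$ has radius at least $1/\lambda>1$, and $U$ is analytic at $e^{i\varphi}$.

By Steps 2 and 3 and compactness, (c) applies to $g(\zeta)=U(\zeta)-1/(1-\zeta)$. Hence $\Lambda_p(x)=1+O(1/p)$.
\end{proof}

\end{document}
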